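# Minimax-regret bidding in first-price auctions without knowing either distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Mouchtaki constructed a minimax-regret strategy for a first-price bidder who knows her value distribution $F$ on $[0,1]$ and nothing about the competing bids. We strengthen their theorem in two ways. First, we solve the problem for every $F$ with finite mean and every closed set of possible competing bids, and we prove that the optimal strategy is unique. Second, we remove the assumption that $F$ is known. One explicit rule, using $n$ private samples, has worst-case regret within $1/(n+1)$ of the known-$F$ optimum, simultaneously for all $F$ on $[0,1]$. The order $1/n$ is optimal. Over $T$ auctions, the total cost of not knowing $F$ is $\Theta(\log T)$.

## 1. Setting and results

### 1.1 Setting

A buyer has a value $V\ge0$ with law $F$ and finite mean. A strategy $s$ maps her value to a possibly random bid $B\ge 0$. She wins and pays $B$ if $B\ge h$, where $h$ is the highest competing bid. The bid $h$ is independent of her private information, and she knows only that it lies in a nonempty closed set $K\subseteq[0,\infty)$. Define

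$$L(v,b,h)=(v-h)^+-(v-b)\mathbf 1\{b\ge h\}\ge0,\qquad r_F(s,h)=\mathbb E\,L(V,B,h),$$

$$W_K(s,F)=\sup_{h\in K}r_F(s,h),\qquad R_K(F)=\inf_s W_K(s,F).$$

For a distribution $H$ on $K$, identified with its CDF, put

$$A_H(v)=\int_0^vH(x)\,dx,\qquad u_H(v)=\sup_{b\ge0}\,(v-b)H(b),$$

$$\rho_H=A_H-u_H,\qquad \Delta_H(v,b)=u_H(v)-(v-b)H(b).$$

Since $A_H(v)=\int(v-h)^+dH(h)$, both $\rho_H$ and $\Delta_H$ are nonnegative, and

$$\int r_F(s,h)\,dH(h)=\mathbb E\,\rho_H(V)+\mathbb E\,\Delta_H(V,B).\tag{1}$$

In [1], worst-case regret is defined as $\sup_H\mathbb E\,\Delta_H(V,B)$, the loss against an oracle who knows $H$. This equals $W_K(s,F)$, by (1) and because $\rho_H=0$ when $H$ is a point mass.

We make two normalizations.

- We assume $\min K=0$. Otherwise, subtract $\min K$ from $K$ and from the bids, and replace $V$ by $(V-\min K)^+$. Values at most $\min K$ stay out of the auction.
- The value $0$ bids $0$ and has zero loss. An atom of $F$ at $0$ is therefore handled by conditioning on $V>0$.

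### 1.2 Previously known results

The best result I know for this problem is the main theorem of Kumar and Mouchtaki [1]. Let $K=[0,1]$, and let $F$ be a **known** distribution on $(0,1]$ with quantile function $q$. They show that

$$Q'(t)=\frac{q(t)-Q(t)}{1-F(Q(t))},\qquad Q(0)=0\tag{2}$$

has a solution such that bidding $Q(t)$ at value quantile $t$ is minimax optimal, with regret $\int_0^1Q$.

For a deterministic value, the problem is the robust pricing problem of Bergemann and Schlag [2]. Kasberger and Schlag [3] minimize regret for each value separately, under various restrictions on the competition. Support information is studied on the seller's side in [4]. For repeated auctions, sublinear regret is known against restricted benchmarks [5], and against the clairvoyant benchmark when competing bids vary little [6].

### 1.3 New results

Let $S=1-F$, let $q$ be the quantile function of $F$, and let $\bar v\le\infty$ be the top of its support. The function

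$$\Lambda(x)=\int_0^xS(z)\,dz=\mathbb E\min(V,x)$$

is an increasing bijection from $[0,\bar v)$ to $[0,\mathbb EV)$. Write

$$\lfloor x\rfloor=\max(K\cap[0,x]),\qquad \lceil x\rceil=\min(K\cap[x,\infty))$$

for rounding to $K$.

**Theorem 1 (any support information; uniqueness).** *Let $K\ni0$ be closed, and let $F$ be any distribution on $(0,\infty)$ with finite mean. The problem*

$$y'(t)=q(t)-\lfloor\Lambda^{-1}(y(t))\rfloor\ \text{ a.e.},\qquad y(0)=0\tag{3}$$

*has exactly one absolutely continuous solution $y:[0,1)\to[0,\mathbb EV)$. Put $Q(t)=\lfloor\Lambda^{-1}(y(t))\rfloor$. A strategy is minimax optimal if and only if $(V,B)$ has the law of $(q(\tau),Q(\tau))$, where $\tau$ is uniform on $(0,1)$. Moreover,*

$$R_K(F)=\int_0^1Q(t)\,dt=\max_{H\text{ on }K}\ \mathbb E\,\rho_H(V).\tag{4}$$

When $K=[0,1]$ and $V\le1$, we have $y=\Lambda(Q)$ and (3) becomes (2). So Theorem 1 contains the theorem of [1]. It adds uniqueness, unbounded values, and arbitrary $K$, which covers reserve prices, upper bounds on competing bids, and bid grids.

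Now suppose that $F$ is unknown. Besides her current value $V_0$, the buyer has private samples $V_1,\dots,V_n$, such as her past values. All $N=n+1$ values are i.i.d. from $F$.

> **Pooled rule.** Let $\hat F$ be the empirical distribution of $V_0,V_1,\dots,V_n$, including the current value. Bid as the optimal strategy for $\hat F$ bids at the value $V_0$.

The *excess regret* of a sample-based rule is $\sup_{h\in K}\mathbb E\,L(V_0,B,h)-R_K(F)$, where the expectation includes the samples.

**Theorem 2 (unknown $F$).** *For every $n\ge0$ and every $F$ on $[0,1]$, the excess regret of the pooled rule is at most*

- *(a) $\dfrac1{n+1}$ if $K$ is an interval, and in particular in the setting of [1];*
- *(b) $\dfrac1{4\sqrt{n+1}}$ for every closed $K$.*

No regularity of $F$ is assumed. Both rates are optimal, and the fast rate requires the samples to be private.

**Theorem 3 (lower bounds).** *There is an absolute constant $c>0$ such that the following hold for every $n$ and every rule.*

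- *(a) For $K=[0,1]$, the excess regret is at least $c/(n+1)$ for some $F$ with a smooth density on $[\frac12,1]$.*
- *(b) For $K=\{0,\frac14\}$, it is at least $c/\sqrt{n+1}$ for some $F$ on $[0,1]$.*
- *(c) For $K=[0,1]$, if $h$ may depend on $V_1,\dots,V_n$, it is at least $c/\sqrt{n+1}$ for some $F$ on $[0,1]$.*

**Corollary 4 (repeated auctions).** *Consider $T$ auctions with i.i.d. values from an unknown $F$ on $[0,1]$ and an arbitrary fixed sequence $h_1,\dots,h_T\in[0,1]$. The pooled rule, applied to past values and using no feedback, satisfies*

$$\mathbb E\sum_{t=1}^TL(V_t,B_t,h_t)\le T\,R_{[0,1]}(F)+1+\ln T.$$

*For every policy, even one that observes all past $h_t$, some $F$ and some sequence make the left side at least $T\,R_{[0,1]}(F)+c\ln T$.*

I do not determine the sharp constants in these rates.

**Methods and credit.** The quantile parametrization and the equalizing saddle point come from [1]. Symmetrizing over the samples and the current point is the leave-one-out idea from learning theory [7]. Section 5 uses exponential weights as in the Bayesian bootstrap [8], and adapts a telescoping identity for genuine Bernstein–Durrmeyer operators [9, 10]. We prove the form we need. The main new ingredient is Lemma 5, a bound on the curvature of $F\mapsto R_K(F)$ that does not depend on the number, spacing or masses of the atoms of $F$.

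## 2. Proof of Theorem 1

**Step 1: the equation.** Let $M(t)=\int_0^tq$. Then $\Lambda(q(t))=M(t)+(1-t)q(t)$. Since $\Lambda$ is nondecreasing and 1-Lipschitz,

$$q(t)-\Lambda^{-1}(z)\ge(1-t)q(t)>0\qquad\text{for }0<t<1,\ 0\le z\le M(t).\tag{5}$$

Let $\psi(z)=\lfloor\Lambda^{-1}(z)\rfloor$, which is nondecreasing. For $\varepsilon>0$, put $y_\varepsilon(t)=0$ for $t\le0$, and define on successive intervals of length $\varepsilon$

$$y_\varepsilon(t)=\int_0^t\big[q(x)-\psi(y_\varepsilon(x-\varepsilon))\big]\,dx .$$

By induction and (5), we have $(1-t)q(t)\le y_\varepsilon'(t)\le q(t)$ a.e.

By Arzelà–Ascoli, a subsequence converges uniformly as $\varepsilon\to0$ to an absolutely continuous $y$ with the same derivative bounds. Since $y$ is strictly increasing, $y(t)$ is a discontinuity of $\psi$ for only countably many $t$. Dominated convergence now gives (3).

Any two solutions satisfy $(y_1-y_2)(y_1-y_2)'\le0$ a.e., because $\psi$ is nondecreasing. Hence they coincide.

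Define $y(1)$ by continuity, and put

$$X=\Lambda^{-1}(y),\qquad \beta=\sup_{t<1}Q(t),\qquad R=\int_0^1Q=\mathbb EV-y(1).$$

The function $X$ is continuous and strictly increasing on $[0,1)$. By (5), $Q\le X<q$ on $(0,1)$. If $\beta>0$, then $R>0$, so $X(1)$ is defined and $\beta\le X(1)<\bar v$. In every case $\beta$ is finite and belongs to $K$.

**Step 2: upper bound.** Let $s^*$ be the strategy with $(V,B)=(q(\tau),Q(\tau))$. For $h\in K$, we have $Q(t)<h$ if and only if $X(t)<h$. Let $t_h$ be the length of this initial interval of $t$. Then

$$r_F(s^*,h)=\mathbb EV-\Lambda(h)-\big(y(1)-y(t_h)\big)=R+y(t_h)-\Lambda(h).\tag{6}$$

Since $y=\Lambda(X)$, we have $y(t_h)\le\Lambda(h)$, with equality when $h\le\beta$. Thus $r_F(s^*,\cdot)\le R$ on $K$, with equality on $K_\beta:=K\cap[0,\beta]$.

**Step 3: lower bound.** If $\beta=0$, take $H=\delta_0$. Then $0$ is the unique best response of every value.

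Suppose $\beta>0$. For $0<x<\beta$, we have $0<t_{\lceil x\rceil}<1$ and $X(t_{\lceil x\rceil})=\lceil x\rceil$. Define

$$w(x)=q(t_{\lceil x\rceil})>x,\qquad G(x)=\exp\Big(-\int_x^\beta\frac{dz}{w(z)-z}\Big).$$

We first check that $G(0)>0$. The function $X$ is absolutely continuous, with $X'\le q/S(X(1))$. Also $w(z)\ge q(X^{-1}(z))$. Hence

$$\int_0^\beta\frac{dz}{w(z)-z}\le\frac1{S(X(1))}\int_0^1\frac{q(t)}{q(t)-X(t)}\,dt .$$

The integrand is at most $1/(1-t)$ by (5). It is also bounded near $1$, because $q(t)\to\bar v>X(1)$. So the integral is finite.

Thus $G$ is a CDF on $[0,\beta]$ with an atom at $0$ and a positive density. Let $H$ be the law of $\lceil Z\rceil$ for $Z\sim G$. It is supported on $K_\beta$, and $H(b)=G(\min(\lfloor b\rfloor,\beta))$. Against $H$, any bid $b\notin K_\beta$ is strictly worse than $\min(\lfloor b\rfloor,\beta)$. On $K_\beta$ we have $H=G$, and a.e. on $(0,\beta)$

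$$\frac d{dx}\big[(v-x)G(x)\big]=G(x)\,\frac{v-w(x)}{w(x)-x}.$$

Take $v=q(t)$.

- If $0<x<Q(t)$, then $\lceil x\rceil\le X(t)$, so $w(x)\le v$.
- If $Q(t)<x<\beta$, then $\lceil x\rceil>X(t)$, so $w(x)\ge v$.

Hence $Q(t)$ is a best response for the value $q(t)$.

In both cases, $\beta=0$ and $\beta>0$, applying (1) to $s^*$ gives $\mathbb E\rho_H(V)=R$. Also by (1), every strategy satisfies $W_K(s,F)\ge\mathbb E\rho_{H'}(V)$ for every $H'$ on $K$. This proves (4) and the optimality of $s^*$.

**Step 4: uniqueness.** Let $\tilde s$ be optimal, with bid $\tilde B$. By (1), $\tilde B$ is almost surely a best response to $H$, and $r_F(\tilde s,h)=R$ for $H$-almost every $h$.

Best responses lie in $K_\beta$. They are below the value, because $vH(0)>0$. If $b,b'$ are best responses for values $v<v'$, adding the two optimality inequalities gives $(v'-v)(H(b')-H(b))\ge0$. Since $H$ is strictly increasing on $K_\beta$, this gives $b\le b'$.

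So $(V,\tilde B)$ is comonotone. It has the law of $(q(\tau),\tilde Q(\tau))$ for a nondecreasing $\tilde Q\le q$ with values in $K_\beta$.

Each $h\in K_\beta$ either is an atom of $H$ or has positive $H$-mass in every interval $(h-\varepsilon,h)$. The function $r_F(\tilde s,\cdot)$ is left-continuous, so it equals $R$ on all of $K_\beta$.

Put $\tilde y(t)=\int_0^t(q-\tilde Q)$, which is nondecreasing, and $\tilde t_h=\Pr(\tilde B<h)$. As in (6),

$$r_F(\tilde s,h)=r_F(\tilde s,0)+\tilde y(\tilde t_h)-\Lambda(h).$$

Therefore $\tilde y(\tilde t_h)=\Lambda(h)=y(t_h)$ for every $h\in K_\beta$.

If $\tilde Q(t)<Q(t)$, take $h=Q(t)$. Then $t_h\le t\le\tilde t_h$, so $\tilde y(t)\le\Lambda(h)\le y(t)$. Symmetrically, $\tilde Q(t)>Q(t)$ implies $\tilde y(t)\ge y(t)$. Hence

$$(\tilde y-y)(\tilde y-y)'=(\tilde y-y)(Q-\tilde Q)\le0\quad\text{a.e.}$$

It follows that $\tilde y=y$, and so $\tilde Q=Q$ a.e. ∎

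## 3. Convexity, pooling, and Theorem 2(b)

For a finite measure $\mu$ on $[0,\infty)$ with finite first moment, set

$$R_K(\mu)=\max_{H\text{ on }K}\int\rho_H\,d\mu .$$

By (4) and $\rho_H(0)=0$, the maximum exists and the definition agrees with the earlier one. The functional $R_K$ is convex and positively homogeneous.

Bids above the value can be ignored in the definition of $u_H$. So for $v<v'$,

$$0\le u_H(v')-u_H(v)\le(v'-v)H(v').$$

Thus $0\le\rho_H'\le1$ a.e. With $S_\mu(x)=\mu((x,\infty))$, we have $\int\rho_H\,d\mu=\int\rho_H'S_\mu\,dx$. Hence

$$R_K(\mu)-R_K(\nu)\le\int_0^\infty(S_\mu-S_\nu)^+\,dx.\tag{7}$$

The pooled rule is measurable, because by uniqueness the whole family $y_\varepsilon$ in Step 1 converges to $y$. Let $s_{\hat F}$ be the optimal strategy for $\hat F$. By exchangeability, the conditional law of $V_0$ given $\hat F$ is $\hat F$. So for every $h\in K$,

$$\mathbb E\,L(V_0,B,h)=\mathbb E\,r_{\hat F}(s_{\hat F},h)\le\mathbb E\,R_K(\hat F).\tag{8}$$

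For $F$ on $[0,1]$, (7) gives

$$\mathbb E\,R_K(\hat F)-R_K(F)\le\frac12\int_0^1\mathbb E|S_{\hat F}-S|\,dx\le\frac12\int_0^1\sqrt{\frac{S(1-S)}N}\,dx\le\frac1{4\sqrt N}.$$

This proves Theorem 2(b). ∎

## 4. A dimension-free curvature bound

Let $K=[0,\kappa]$ with $\kappa>0$, or let $K=[0,\infty)$ and $\kappa=\infty$. (If $K=\{0\}$, then $R_K\equiv0$ and there is nothing to prove.) Fix $0<v_1<\dots<v_k$. For $m\in(0,\infty)^k$, put

$$\Phi(m)=R_K\Big(\sum_jm_j\delta_{v_j}\Big).$$

**Lemma 5.** *The function $\Phi$ is differentiable with a locally Lipschitz gradient, and for almost every $m$,*

$$\sum_{j=1}^km_j\,\partial_j^2\Phi(m)\le v_k .$$

**Proof.** In this proof $S(x)=\sum_{j:\,v_j>x}m_j$.

**Step 1: the saddle point.** Put $a_0=v_0=0$, and define $a_i\in(a_{i-1},v_i)$ recursively by

$$\int_{a_{i-1}}^{a_i}\frac{S(x)}{v_i-x}\,dx=m_i.\tag{9}$$

Since $S\ge m_i$ on $[0,v_i)$, there is a unique solution, and

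$$v_i-a_i\ge(v_i-a_{i-1})/e\ge(v_i-v_{i-1})/e.$$

In this region, the left side of (9) is locally Lipschitz in $(m,a_{i-1},a_i)$. It increases in $a_i$ at rate at least $m_i/v_i$. By induction, each $a_i$ is locally Lipschitz in $m$.

Apply Theorem 1 to the normalized measure. While $X\le\kappa$, equation (3) reduces to (2), which is separable on the quantile interval of each atom. The optimal strategy is therefore as follows: the value $v_i$ draws $x\in[a_{i-1},a_i]$ with density $S(x)/(m_i(v_i-x))$ and bids $\min(x,\kappa)$. This also describes the pooled rule explicitly.

Let $b_i=\min(a_i,\kappa)$. Let $H$ be the distribution from Section 2, Step 3, and write $A=A_H$ and $u_i=u_H(v_i)$. Here $\beta=b_k$, and $w=v_i$ on $(b_{i-1},b_i)$. Hence

$$H(x)=\frac{u_i}{v_i-x}\ \text{ on }[b_{i-1},b_i],\qquad u_k=v_k-b_k,\qquad\frac{u_i}{u_{i+1}}=\frac{v_i-b_i}{v_{i+1}-b_i}.\tag{10}$$

In particular $0<u_1<\dots<u_k$.

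The $u_i$ are locally Lipschitz in $m$. So is $H(x)$, uniformly in $x$, by the integral formula for $G$. The vector with coordinates $\rho_H(v_j)=A(v_j)-u_j$ is a subgradient of the convex function $\Phi$ at $m$, and it is locally Lipschitz in $m$. A convex function with a continuous selection of subgradients is differentiable. This proves the first claim, with

$$\partial_j\Phi=A(v_j)-u_j .$$

**Step 2: second derivatives.** Define

$$D_{ij}=A(\min(v_j,b_i))-u_j\mathbf 1\{j\le i\},$$

$$\gamma_i=\frac1{u_i}-\frac1{u_{i+1}}\quad(i<k),\qquad\gamma_k=\frac1{u_k}.$$

By Rademacher's theorem, $\nabla\Phi$ and all the $a_i$ are differentiable at almost every $m$. Fix such an $m$ and an index $j$. A dot denotes the right derivative in $m_j$.

Put $\ell_i=\ln(u_i/u_{i+1})$ for $i<k$ and $\ell_k=\ln u_k$, so that $\ln u_i=\sum_{l\ge i}\ell_l$. By (10),

$$\dot\ell_i=-\gamma_iH(b_i)\dot b_i,\qquad\dot u_j=u_j\sum_{i\ge j}\dot\ell_i,\qquad\dot H(x)=H(x)\sum_{i:\,b_i>x}\dot\ell_i,$$

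where the last identity holds for $x\notin\{b_0,\dots,b_k\}$. Differentiating under the integral that defines $A(v_j)$ gives

$$\partial_j^2\Phi=\sum_iD_{ij}\dot\ell_i=-\sum_i\gamma_iD_{ij}H(b_i)\dot b_i.\tag{11}$$

If $a_i>\kappa$, then $\dot b_i=0$. Suppose instead that $a_i\le\kappa$. Then $b_l=a_l$ for all $l\le i$, and $\dot b_i$ equals $\dot a_i$ or $0$.

Let $\sigma_l=S(a_l)$ if $\dot a_l\ge0$, and let $\sigma_l$ be the left limit $S(a_l-)$ otherwise. In both cases $\sigma_l\ge S(a_l)>0$. Differentiating the $l$-th equation (9) gives

$$\frac{\sigma_l\dot a_l}{v_l-a_l}-\frac{\sigma_{l-1}\dot a_{l-1}}{v_l-a_{l-1}}+\int_{a_{l-1}}^{a_l}\frac{\mathbf 1\{x<v_j\}}{v_l-x}\,dx=\mathbf 1\{l=j\}.$$

Multiply by $u_l$ and sum over $l\le i$. By (10), the boundary terms telescope, leaving

$$\sigma_iH(b_i)\dot a_i=-D_{ij}.$$

Substituting into (11), we obtain

$$\partial_j^2\Phi\le\sum_{i:\,a_i\le\kappa}\frac{\gamma_iD_{ij}^2}{S(b_i)}.\tag{12}$$

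The same weighted sum of the undifferentiated equations (9) gives $\int_0^{b_i}SH\,dx=\sum_{l\le i}m_lu_l$. This says that

$$\sum_jm_jD_{ij}=0\qquad\text{whenever }a_i\le\kappa.\tag{13}$$

**Step 3: controlling the denominators.** The denominator $S(b_i)$ in (12) can be arbitrarily small. We use (13) to restrict the sum over $j$ to values above $b_i$.

Let $A_i=A(b_i)$, so that $D_{ij}\le A_i$. If $j>i$, then $D_{ij}\ge0$. If $v_j\le b_i$, then $j<i$ and $D_{ij}=\rho_H(v_j)\ge0$. So the negative part of $D_{ij}$ is

$$D_{ij}^-=(u_j-A_i)^+\,\mathbf 1\{j\le i,\ v_j>b_i\}.$$

When $a_i\le\kappa$, (13) gives $\sum_jm_jD_{ij}^+=\sum_jm_jD_{ij}^-$. Therefore

$$\sum_jm_jD_{ij}^2\le\sum_jm_jD_{ij}^-\,(A_i+D_{ij}^-)=\sum_{j\le i,\ v_j>b_i}m_ju_j(u_j-A_i)^+.$$

Combining this with (12) gives

$$\sum_jm_j\partial_j^2\Phi\le\sum_{i=1}^k\gamma_iz_i,\qquad z_i:=\sum_{j\le i,\ v_j>b_i}\frac{m_j}{S(b_i)}\,u_j(u_j-A_i)^+.\tag{14}$$

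The weights $m_j/S(b_i)$ appearing in $z_i$ sum to at most $1$.

**Step 4: summing.** Call $j$ *high* if $v_j>b_k$, and *low* otherwise. The numbers $p_j=m_j/S(b_k)$, over high $j$, sum to $1$.

Let $\alpha$ be the largest $u_j$ over low $j$, or $0$ if no index is low. For low $j$ we have $u_j\le A(v_j)\le A_k\le b_k$. Hence

$$\alpha\le A_k\le b_k,\qquad\text{and}\qquad\alpha\le u_j\ \text{ for every high }j.$$

Since $S(b_i)\ge S(b_k)$, separating low and high indices gives

$$z_i\le\min(u_i,\alpha)^2+\sum_{j\text{ high},\ j\le i}p_ju_j^2\quad(i<k),\qquad z_k\le\sum_{j\text{ high}}p_ju_j(u_j-\alpha).$$

For $i<k$ we have $\gamma_i=\int_{u_i}^{u_{i+1}}u^{-2}du$. Therefore

$$\begin{aligned}\sum_i\gamma_iz_i&\le\int_0^\infty\frac{\min(u,\alpha)^2}{u^2}\,du+\sum_{j\text{ high}}p_j\Big[u_j^2\Big(\frac1{u_j}-\frac1{u_k}\Big)+\frac{u_j(u_j-\alpha)}{u_k}\Big]\\&=2\alpha+\Big(1-\frac\alpha{u_k}\Big)\sum_{j\text{ high}}p_ju_j\\&\le\alpha+u_k\ \le\ b_k+u_k\ =\ v_k .\end{aligned}$$

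Together with (14), this proves the lemma. ∎

## 5. Proof of Theorem 2(a)

Let $K$ be an interval, and let $F$ have finite mean. Take i.i.d. values $V_1,V_2,\dots\sim F$ and independent standard exponential variables $\xi_1,\xi_2,\dots$. Put

$$\mu_l=\sum_{i\le l}\xi_i\delta_{V_i},\qquad g_l=\frac1l\,\mathbb E\,R_K(\mu_l).$$

Since $R_K$ is convex and $\mathbb E\xi_i=1$, Jensen's inequality over the weights gives

$$\mathbb E\,R_K(\hat F)\le g_N.\tag{15}$$

For each $x$ we have $\mathbb E|S_{\mu_l/l}(x)-S(x)|\le\min(2S(x),\sqrt{2/l})$. By (7) and dominated convergence,

$$g_l\to R_K(F)\qquad\text{as }l\to\infty.\tag{16}$$

Fix $l\ge2$, condition on $V_1,\dots,V_l$, and let $\Psi(x)=R_K(\sum_ix_i\delta_{V_i})$ for $x\in[0,\infty)^l$. This function is convex and positively homogeneous, and it is Lipschitz by (7). Merge equal values, discard zero values, and apply Lemma 5. It shows that $\nabla\Psi$ is locally Lipschitz on the open orthant, and that

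$$\sum_ix_i\,\partial_i^2\Psi(x)\le\max_{i\le l}V_i\quad\text{for a.e. }x.\tag{17}$$

Let $f$ be convex and Lipschitz on $[0,\infty)$, with $f'$ locally Lipschitz on $(0,\infty)$. For a standard exponential $\xi$, integration by parts gives

$$\mathbb E[\xi f''(\xi)]=\mathbb E[(\xi-1)f'(\xi)]=\mathbb E[\xi f'(\xi)]-\mathbb E[f(\xi)-f(0)].$$

The boundary terms vanish because $f'$ is bounded.

Apply this identity to each coordinate of $\Psi$, sum over the coordinates, and average over the values. Euler's identity gives $\sum_ix_i\partial_i\Psi=\Psi$, and setting one weight to zero deletes one sample. Hence

$$\mathbb E\sum_i\xi_i\,\partial_i^2\Psi(\xi)=l\,g_l-l\big(l\,g_l-(l-1)g_{l-1}\big)=l(l-1)(g_{l-1}-g_l).$$

Now bound the left side by (17), divide by $l(l-1)$, and sum over $l>N$. With (8), (15) and (16), this shows that the excess regret is at most

$$g_N-R_K(F)\le\sum_{l>N}\frac{\mathbb E\max_{i\le l}V_i}{l(l-1)}.\tag{18}$$

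For $F$ on $[0,1]$, the right side is at most $1/N$. ∎

The bound (18) also applies to unbounded values. For example, it is $O(\log N/N)$ when $F$ has exponential tails.

## 6. Lower bounds

We use Le Cam's two-point inequality. If $f,g\ge0$ are functions of the data with $f+g\ge d$, then

$$\mathbb E_Pf+\mathbb E_{P'}g\ge d\,\big(1-\mathrm{TV}(P,P')\big).\tag{19}$$

Also, by (1), if $H$ attains the maximum in (4), then the excess regret of any rule is at least $\mathbb E\,\Delta_H(V_0,B)$.

### Proof of Theorem 3(a)

Let $K=[0,1]$ and $\varphi(t)=t^2(1-t)^2$. Put

$$Q_\theta(t)=\frac t2+\theta\varphi(t),\qquad q_\theta(t)=Q_\theta(t)+Q_\theta'(t)=\frac{1+t}2+\theta\big(\varphi(t)+\varphi'(t)\big).$$

Choose $\theta_0>0$ so that both functions have derivatives in $[\frac14,1]$ whenever $|\theta|\le\theta_0$. Then $Q_\theta$ maps $[0,1]$ onto $[0,\frac12]$, and $q_\theta$ maps $[0,1]$ onto $[\frac12,1]$. Let $F_\theta$ have quantile function $q_\theta$. Its density $f_\theta$ is smooth and at least $1$ on $[\frac12,1]$.

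Here $\Lambda(x)=x$ for $x\le\frac12$, so $y=Q_\theta$ solves (3). The optimal bid is $b_\theta(v)=Q_\theta(q_\theta^{-1}(v))$. The maximizer $H_\theta$ from Section 2 satisfies $H_\theta(Q_\theta(t))=e^{t-1}$.

For $t,t'\in[0,1]$, differentiating in $t'$ shows that

$$\Delta_{H_\theta}\big(q_\theta(t),Q_\theta(t')\big)=\int_t^{t'}\big(q_\theta(x)-q_\theta(t)\big)e^{x-1}dx\ge\frac{(t'-t)^2}{8e}.$$

The function $Q_\theta$ is 1-Lipschitz and $H_\theta(\frac12)=1$. So for every $v\in[\frac12,1]$ and every bid $b$,

$$\Delta_{H_\theta}(v,b)\ge\frac{\big(\min(b,\tfrac12)-b_\theta(v)\big)^2}{8e}+(b-\tfrac12)^+.\tag{20}$$

At $\theta=0$ we have $\partial_\theta b_\theta(v)=-\varphi'(2v-1)$, which is negative on $J=[0.6,0.7]$. After shrinking $\theta_0$, there is $\lambda>0$ such that $|b_\theta(v)-b_{\theta'}(v)|\ge\lambda|\theta-\theta'|$ on $J$. Thus

$$\Delta_{H_\theta}(v,b)+\Delta_{H_{\theta'}}(v,b)\ge\frac{\lambda^2(\theta-\theta')^2}{16e}\qquad(v\in J,\ b\ge0).\tag{21}$$

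We allow the rule extra data: it sees $n$ samples from $H_\theta$ as well as $n$ samples from $F_\theta$. The data then have law $P_\theta=(F_\theta\otimes H_\theta)^{\otimes n}$.

Each $H_\theta$ consists of an atom of mass $1/e$ at $0$ and a density on $[0,\frac12]$. This density and $f_\theta$ are bounded below and uniformly Lipschitz in $\theta$, on supports that do not depend on $\theta$. Hence $\mathrm{KL}(P_\theta\|P_{\theta'})\le Cn(\theta-\theta')^2$ for an absolute constant $C$. By Pinsker's inequality, there is $c_0\in(0,\theta_0]$ such that

$$\mathrm{TV}(P_\theta,P_{\theta'})\le\tfrac12\qquad\text{whenever }|\theta-\theta'|\le\delta:=c_0/\sqrt N.\tag{22}$$

Let $e_n(\theta)=\mathbb E_\theta\,\Delta_{H_\theta}(V_0,B)$. Integrate (21) over $v\in J$, use $f_\theta\ge1$, and apply (19). This gives

$$e_n(\theta)+e_n(\theta+\delta)\ge\frac{\lambda^2\delta^2}{320e}\qquad(-\theta_0\le\theta\le0).$$

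Integrating over $\theta$, we obtain an absolute constant $c>0$ with

$$\frac1{2\theta_0}\int_{-\theta_0}^{\theta_0}e_n(\theta)\,d\theta\ge\frac c{n+1}.\tag{23}$$

So some $F_\theta$ has excess regret at least $c/(n+1)$. ∎

### Proof of Theorem 3(b)

Let $K=\{0,\frac14\}$ and $\eta=1/(16\sqrt N)$. On the values $(\frac12,\frac34,1)$, take the two distributions with masses

$$F_+=(\tfrac12+2\eta,\ \eta,\ \tfrac12-3\eta),\qquad F_-=(\tfrac12-2\eta,\ \eta,\ \tfrac12+\eta).$$

By (3), the optimal bid switches from $0$ to $\frac14$ at the quantile $t$ where $\int_0^tq=\frac14$. The value at that quantile is $w=\frac12$ under $F_+$ and $w=1$ under $F_-$. The maximizer from Section 2 has $H(0)=1-1/(4w)$. So $H_+(0)=\frac12$ and $H_-(0)=\frac34$.

Consider the value $\frac34$, which has probability $\eta$ under both distributions.

- Every bid below $\frac14$ has $\Delta_{H_+}\ge\frac12-\frac38=\frac18$.
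- Every bid of at least $\frac14$ has $\Delta_{H_-}\ge\frac9{16}-\frac12=\frac1{16}$.

Moreover, $\mathrm{KL}(F_+\|F_-)\le\chi^2(F_+\|F_-)\le96\eta^2$. By Pinsker's inequality, the two laws of the sample are within total variation distance $\frac12$. By (19), the two excess regrets sum to at least $\eta/32$. ∎

### Proof of Theorem 3(c)

Use the family from part (a). For a fixed strategy $s$, let $d_\theta(s)=W_K(s,F_\theta)-R_K(F_\theta)\ge0$. We claim that there is $c_1>0$ such that

$$d_0(s)+d_\eta(s)\ge c_1\eta\qquad\text{for all }s\text{ and all }0<\eta\le c_1.\tag{24}$$

Suppose not. Then there are $\eta_k\to0$ and strategies $s_k$, with bids $B_k$, such that $d_0(s_k)+d_{\eta_k}(s_k)=o(\eta_k)$. Define

$$\Gamma_k(h)=\frac{r_{F_{\eta_k}}(s_k,h)-r_{F_0}(s_k,h)}{\eta_k}.$$

The function $r_{F_\theta}(s,\cdot)-R_K(F_\theta)$ is at most $d_\theta(s)$, and its $H_\theta$-mean is nonnegative by (1). So its $L^1(H_\theta)$ norm is at most $2d_\theta(s)$. The densities of the $H_\theta$ are bounded below. Hence the distance in $L^1(0,\frac12)$ from $\Gamma_k$ to the constant functions tends to $0$.

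On the other hand, (20) at $\theta=0$ gives $\mathbb E_0|B_k-(V-\frac12)|\to0$. We also have

$$\int_0^{1/2}\big|L(v,b,h)-L(v,v-\tfrac12,h)\big|\,dh\le\big|b-(v-\tfrac12)\big|,$$

and $(f_\eta-f_0)/\eta$ converges uniformly to $\dot f:=\partial_\theta f_\theta|_{\theta=0}$. Therefore $\Gamma_k$ converges in $L^1(0,\frac12)$ to

$$\int_{1/2}^1\Big(v-h-\tfrac12\mathbf 1\{v\ge h+\tfrac12\}\Big)\dot f(v)\,dv=\text{const}-(\varphi+\varphi')(2h).$$

Here we used $\partial_\theta F_\theta(v)|_{\theta=0}=-2(\varphi+\varphi')(2v-1)$. This limit is not constant, which is a contradiction. So (24) holds.

If $h$ may depend on the sample $Z$, the excess regret under $F_\theta$ is $\mathbb E\,d_\theta(s_Z)$, where $s_Z$ is the strategy used given $Z$. Take $\eta=\min(c_0,c_1)/\sqrt N$. By (19), (22) and (24), the excess regrets under $F_0$ and $F_\eta$ sum to at least $c_1\eta/2$. ∎

### Proof of Corollary 4

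In round $t$ the buyer has $t-1$ past values. Theorem 2(a) bounds her regret in that round by $R_{[0,1]}(F)+1/t$. Summing over $t$ gives the upper bound.

For the lower bound, draw $\theta$ uniformly from $[-\theta_0,\theta_0]$, and then draw the pairs $(V_t,h_t)$ i.i.d. from $F_\theta\otimes H_\theta$. In round $t$, any policy acts as a rule with $t-1$ samples of both kinds. By (1), its expected regret in that round, given $\theta$, is $R_{[0,1]}(F_\theta)+e_{t-1}(\theta)$.

By (23), the average total excess is at least $c\sum_{t\le T}1/t\ge c\ln T$. So some $\theta$ and some fixed sequence $h_1,\dots,h_T$ give at least this excess. ∎
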